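\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill\rule{2mm}{2mm}\medbreak}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CU}{\mathcal U}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Deformation quantization for actions of Frobenius Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a universal deformation formula (UDF) for every real algebraic group $G$ with a free open coadjoint orbit. Any Fr\'echet algebra with a tempered action of $G$ then carries, on its whole space of smooth vectors, a family of associative products whose asymptotic expansion is given by a Drinfel'd twist. For $C^*$-algebras these products form a strict deformation quantization. Solvability is not assumed: the result covers the affine groups of $\R^n$ and $\C^n$ and all Frobenius parabolic subgroups of $PGL_n$. For a class of semi-direct products we also show that a non-trivial stabilizer is an obstruction, which has no counterpart in the formal theory.
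\end{abstract}

\section{Frobenius Lie groups}

\subsection{The affine group of the line}

If $[H,E]=E$, the Jordanian series
\begin{equation}\label{JORD}
\exp\big(-H\otimes\log(1-i\hbar E)\big)=1+i\hbar\,H\otimes E+\dots
\end{equation}
formally deforms any algebra on which the group $ax+b$ acts. It has no meaning on smooth vectors, because the logarithm is real on only half of the spectrum of $iE$. This half-line comes from an open coadjoint orbit. Bieliavsky \cite{Bi} obtained a convergent formula by means of an explicit change of the frequency variable.

By Drinfel'd \cite{Dr}, every Lie group with a left-invariant symplectic form has a formal analogue of (\ref{JORD}). Rieffel treated $\R^d$ analytically \cite{Ri1} and asked about other groups \cite[Question 3]{Ri2}. Bieliavsky and Gayral \cite{BG} extended \cite{Bi} to negatively curved K\"ahlerian groups, which are split solvable. Esposito, Heins and Waldmann \cite{EHW} sum certain formal twists on spaces of analytic vectors. Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT1,BGNT2} construct unitary cocycles for several families of groups with an open orbit, including non-solvable ones; these are measurable objects, acting on $L^2(G\times G)$. We know of no earlier formula acting on the smooth vectors of a non-solvable symplectic Lie group.

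We prove that, for an algebraic group, such a formula exists whenever the open orbit is free (Theorems \ref{MAIN} and \ref{CSTAR}). The orbit need not be contractible, so in general no change of variables can identify it with $\g^*$. Instead, we first match symbols and operators up to terms which vanish to infinite order at frequency zero. We then absorb these terms into a direct summand which occurs infinitely often on both sides.

\subsection{Twists}

Throughout, $G$ is an open subgroup of the group of real points of a linear algebraic group. Let $\varrho$ be the sum of a faithful real algebraic representation and its dual, and put $\|g\|=\|\varrho(g)\|$. Schwartz spaces $\CS$ refer to the semi-algebraic (Nash) structure \cite{dC}. Tensor products are projective.

\begin{dfn}
A {\bf tempered module} is a Fr\'echet space $V$ with a smooth representation $\alpha$ of $G$ such that every continuous seminorm satisfies $|\alpha(g)v|\le\|g\|^N|v|'$ for some $N$ and some continuous seminorm $|\cdot|'$. A {\bf tempered algebra} is a tempered module $A$ with a continuous, equivariant, associative product $\mu_A$.
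\end{dfn}

\noindent The smooth vectors of a strongly continuous isometric action on a Fr\'echet algebra form a tempered algebra. For a rapidly decreasing measure $k$ we write $\alpha(k)=\int\alpha(g)\,dk(g)$.

\begin{dfn}
A {\bf twist} is a collection of continuous operators $F_{V,W}$ on $V\hot W$, natural in the tempered modules $V$ and $W$, such that $F_{\C,V}=F_{V,\C}=1$ and
\[
F_{V\hot W,U}\,(F_{V,W}\otimes1)=F_{V,W\hot U}\,(1\otimes F_{W,U})\;.
\]
A {\bf UDF} directed by $r\in\bigwedge^2\g$ is a strongly continuous family of twists $F_\hbar$, $0<\hbar\le\hbar_0$, which has on every $V\hot W$ an asymptotic expansion $\sum_n\hbar^nF_n$, where $F_n\in\CU(\g)\otimes\CU(\g)$, $F_0=1$ and $F_1-F_1^{21}=ir$.
\end{dfn}

\noindent As in \cite{Bi,BG}, invertibility is not required. A twist defines an associative product $a\star b=\mu_A F(a\otimes b)$ on every tempered algebra. On $\CS(G\times G)$ it commutes with right translations, so it is the convolution by a distribution $K$. By naturality,
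\[
a\star b=\int_{G\times G}K(g,h)\,\alpha(g)(a)\,\alpha(h)(b)\,dg\,dh
\]
as an oscillatory integral: $\alpha(f)a\star\alpha(f')b$ is given by the Schwartz kernel $K*(f\otimes f')$.

\subsection{The principal element}

\begin{dfn}
An element $\xi\in\g^*$ is a {\bf Frobenius functional} if $\omega(X,Y):=\xi([X,Y])$ is non-degenerate, that is, if its orbit is open. It is {\bf free} if moreover its stabilizer in $G$, which is finite, is trivial.
\end{dfn}

\begin{ex}{\rm
(i) A connected split solvable group is torsion free, so its Frobenius functionals are free. This covers $ax+b$ and the Iwasawa groups of Hermitian symmetric spaces.

(ii) Let $\mathbb A$ be a finite-dimensional unital algebra over $\mathbb K=\R$ or $\C$, and let $G=\mathbb A^\times/\mathbb K^\times$. An element $g$ fixes $\xi$ if and only if $\xi(gb-bg)=0$ for all $b\in\mathbb A$, that is, if its class in $\g=\mathbb A/\mathbb K$ lies in the kernel of $\omega$. So again every Frobenius functional is free. This covers all Frobenius parabolic and seaweed subgroups of $PGL_n(\mathbb K)$. Among them is the stabilizer of a $k$-plane when $\gcd(k,n)=1$ (see \cite{GG1}); for $k=n-1$ it is the affine group of $\mathbb K^{n-1}$.}
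\end{ex}

Fix a Frobenius functional $\xi$, with $\dim\g=2d>0$. Its {\bf principal element} $H\in\g$ is defined by $\xi([H,\cdot\,])=\xi$ (see \cite{GG2}). The stabilizer of the line $\R\xi$ is algebraic, has Lie algebra $\R H$, and acts non-trivially on that line. Hence $H$ generates a split torus and
\[
\g=\bigoplus_{\lambda\in\mathbb Q}\g_\lambda\;,\qquad\g_\lambda=\ker(\operatorname{ad}H-\lambda)\;.
\]
The functional $\xi$ vanishes on $\g_\lambda$ for $\lambda\ne1$, so $\omega$ pairs $\g_\lambda$ with $\g_{1-\lambda}$. Write $\g_{1/2}=\mathfrak w\oplus\mathfrak w'$ with both summands Lagrangian, and set
\[
\p=\mathfrak w\oplus\bigoplus_{\lambda>1/2}\g_\lambda\;,\qquad\q=\mathfrak w'\oplus\bigoplus_{\lambda<1/2}\g_\lambda\;.
\]
These subspaces are Lagrangian. Choose bases $E_j\in\p\cap\g_{\lambda_j}$ and $Q_j\in\q\cap\g_{1-\lambda_j}$ with $\omega(Q_j,E_k)=\delta_{jk}$. The Poisson tensor of $\omega$ is
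\[
r=\sum_{j=1}^d(Q_j\otimes E_j-E_j\otimes Q_j)\;.
\]
The space $\p$ is a subalgebra which raises weights, so $P=\exp\p$ is unipotent. We have
\begin{equation}\label{PUK}
P\xi=\xi+\p^\perp\;,
\end{equation}
since the orbit is open in this affine space for dimension reasons, and orbits of unipotent groups are closed.

There is a Nash diffeomorphism $K\times A\times N\to G$, given by multiplication, with $K$ compact, $A$ a connected split torus and $N\supset P$ unipotent \cite{Su}. Hence $G\to G/P$ has a Nash section $\Sigma\simeq K\times\R^m$, with $m\ge1$. Thus $\CS(\Sigma)$ is isomorphic to the space $\mathsf s$ of rapidly decreasing sequences. We modify $\Sigma$ smoothly over a compact set so that it contains $\exp\mathcal B$, where $\mathcal B$ is a small ball around $0$ in $\q$. Points of $\q$ are written $x=\sum x_jQ_j$.

\section{Quantization of the open orbit}

Until Subsection \ref{OBS}, the functional $\xi$ is free. Let $0<\hbar\le1$ and $t=\sqrt\hbar$.

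A family $L_\hbar$ of linear maps between Fr\'echet spaces is {\bf moderate} if it is strongly continuous in $\hbar$ and every continuous seminorm of the target satisfies $|L_\hbar v|\le\hbar^{-C}|v|'$ for some $C$ and $|\cdot|'$. The same word is used for bilinear maps. We write $v_\hbar\sim\sum_nv_{n,\hbar}$ if, for every seminorm and every $M$, all sufficiently long partial sums approximate $v_\hbar$ up to $O(\hbar^M)$. Moderate maps preserve this relation.

\subsection{Jets at the origin}

Let $\chi(\exp E)=e^{i\xi(E)/\hbar}$, a character of $P$. Denote by $\CH$ the space of smooth functions on $G$ with $y(gp)=\chi(p)^{-1}y(g)$ whose restriction to $\Sigma$ is Schwartz. We identify it with $\CS(\Sigma)$ and give it the scalar product of $L^2(G/P)$, linear in the first variable. The left translations $\pi(g)$ are unitary and moderate, with bounds polynomial in $\|g\|$. We let $P$ act on $\CH$ by
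\[
p\cdot y:=\chi(p)^{-1}\pi(p)y\;,
\]
so that $y\mapsto y(1)$ is invariant.

Let $\hat\CU$ be the completion of $\CU(\p)$ for the grading by weights. It is the dual of the space of polynomials on $P$. Define $E^\mu\in\CU(\p)$ by $\exp(\sum b_jE_j)=\sum_\mu b^\mu E^\mu$, and put $[\mu]=\sum\mu_j\lambda_j$. A rapidly decreasing measure $k$ on $P$ has a class $[k]=\int p\,dk(p)\in\hat\CU$, whose coefficients are its moments.

The next lemma is a variant of the Kazhdan filtration argument of \cite{GaGi}.

\begin{lem}\label{JET}
The infinite jets at $1$ of elements of $\CH$ form a free $\hat\CU$-module, generated by the jet which equals $1$ along $\exp\q$. The resulting $P$-equivariant map $\Theta:\CH\to\hat\CU$ has the form
\[
\Theta(y)=\sum_\mu D_\mu(y)E^\mu\;,\qquad D_\mu(y)=\sum_{[\mu]-[\nu]\in\mathbb N}c_{\mu\nu}\,\hbar^{[\mu]-[\nu]}\,(\hbar\partial_x)^\nu y(e^x)\big|_{x=0}\;,
\]
with constants $c_{\mu\nu}$ such that $c_{\mu0}=\delta_{\mu0}$. Up to terms with a factor $\hbar^2$, it equals $y(1)+i\hbar\sum_j\partial_jy(1)E_j$.
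\end{lem}
\Pf In the coordinates $x$, the element $E_j$ acts as $\sum_kA_{jk}\partial_k+\frac i\hbar B_j$. The functions $A_{jk}$ and $B_j$ are analytic, independent of $\hbar$, and vanish at $0$; moreover $B_j=-x_j+O(|x|^2)$. Conjugating by $\exp\R H$ shows that a monomial $x^\nu$ occurs in $A_{jk}$ only if $[\nu]-\lambda_k-|\nu|+1=\lambda_j$, and in $B_j$ only if $[\nu]-|\nu|+1=\lambda_j$.

Put $\zeta=x/\hbar$, $\deg\zeta_j=\lambda_j$ and $\deg\hbar=-1$. Then $E_j$ is a power series in $\hbar$, homogeneous of degree $\lambda_j$. At $\hbar=0$ it is $-i\zeta_j$ plus a linear vector field. So at $\hbar=0$ the polynomials $E^\mu\cdot1$ have leading terms $(-i\zeta)^\mu/\mu!$ and form a homogeneous basis of $\C[\zeta]$. The term of $E^\mu\cdot1$ in $\hbar^k$ has degree $[\mu]+k$ in $\zeta$. Each degree contains finitely many monomials, and inverting this block triangular system gives the statement.
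\EPf

The following lemma is the only place where freeness is used. Its proof is Bruhat's method, in the form used in \cite{JSZ}.

\begin{lem}\label{UNIQ}
A continuous functional on $\CH$ which is annihilated by a power of $\p\,\CU(\p)$ depends only on a finite jet at $1$. Every continuous $G$-endomorphism of $\CH$ is a scalar.
\end{lem}
\Pf Let $\Omega$ be the complement of the base point in $G/P$. For the first claim it suffices to show that a $P$-invariant distribution $D$ on $\Omega$ vanishes.

Let $g\notin P$. By (\ref{PUK}) and freeness, $\xi+\p^\perp$ and $g(\xi+\p^\perp)$ are disjoint. So there is $E\in\p\cap\Ad(g)\p$ with $\xi(\Ad(g)^{-1}E)\ne\xi(E)$. This $E$ acts as the sum of a vector field and a function. The vector field vanishes at $gP$ with nilpotent linearization, and the function has a non-zero imaginary value there.

Suppose $D\ne0$. Let $Z\supset\operatorname{supp}D$ be a closed, $P$-invariant, semi-algebraic subset of $\Omega$ of minimal dimension. By minimality, $\operatorname{supp}D$ contains a point near which $Z$ is a submanifold and the stabilizers have constant dimension along $Z$. Near that point we can choose $E=\sum b_jE_j$ as above, depending smoothly on the point of $Z$. Extend the real functions $b_j$ to a neighbourhood and put $\Lambda y=\sum_jE_j\cdot(b_jy)$. Then $D\circ\Lambda=0$.

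The vector field part of $\Lambda$ vanishes on $Z$. Since the $E_j$ are tangent to $Z$, its linearization on the normal bundle is that of $E$, which is nilpotent. The zeroth order part has non-zero imaginary part on $Z$. So, if $\mathcal I$ is the ideal of $Z$, then $\Lambda$ acts on each $\mathcal I^k/\mathcal I^{k+1}$ by an invertible bundle map. Every test function supported near our point therefore lies in $\operatorname{im}\Lambda+\mathcal I^k$, for all $k$. But $D$ annihilates $\mathcal I^k$ locally for large $k$, a contradiction.

By Lemma \ref{JET}, an invariant functional is now a multiple of $y\mapsto y(1)$. If $B$ commutes with $\pi$, then $(By)(1)=cy(1)$ for some $c$, and translating gives $B=c$.
\EPf

\subsection{Matrix coefficients}

For $f\in C_c^\infty(\mathcal B)$, let $f^t\in\CH$ be the element supported in $\exp(t\mathcal B)P$ with $f^t(e^x)=t^{-d/2}f(x/t)$. A {\bf coherent family} is a family $(f_t)^t$ with $f_t$ bounded in $C_c^\infty(\mathcal B)$. We fix a real $\theta\in C_c^\infty(\mathcal B)$ equal to $1$ near $0$, and set
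\[
z=\theta^t\;,\qquad y_0=t^{d/2}z\;,\qquad\text{so that}\quad\Theta(y_0)=1\;.
\]

For small $x,x'\in\q$ write $e^xe^{x'}=e^{x''}p$ and $S(x,x')=\xi(\log p)$. The function $S$ vanishes when $x=0$ or $x'=0$. It has no quadratic term, because $\q$ is Lagrangian. Rescaling the variables by $t$, and using the form of $E_j$ found in Lemma \ref{JET}, gives two formulas. First, for $Y\in\g$,
\begin{equation}\label{HEIS}
t\big(d\pi(Y)-i\xi(Y)/\hbar\big)f^t=(W_Y(t)f)^t\;,\qquad W_{Q_j}(0)=-\partial_j\;,\quad W_{E_j}(0)=-ix_j\;.
\end{equation}
Second, the left-invariant operators $(\tilde D_\mu y)(g):=D_\mu(\pi(g)^{-1}y)$ satisfy
\begin{equation}\label{DMU}
\tilde D_\mu f^t=t^{n(\mu)}(W_\mu(t)f)^t\quad\text{on }\Sigma\;.
\end{equation}
Here the $W(t)$ are differential operators which are smooth in $t\in[0,1]$. The integer $n(\mu)$ is the minimum of $2([\mu]-[\nu])+|\nu|$ over the terms of $D_\mu$. It is positive for $\mu\ne0$ and tends to infinity with $\mu$.

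\begin{prop}\label{COEF}
\begin{enumerate}
\item[(i)] The map $(y,y')\mapsto\langle y,\pi(\cdot)y'\rangle$ is moderate from $\CH\times\CH$ to $\CS(G)$.
\item[(ii)] For coherent families $y,y'$, an invariant differential operator $D$ of order $k$, and every $N$,
\[
|D\langle y,\pi(g)y'\rangle|\le C\,\hbar^{-k}\big(1+\|\varrho(g)-1\|/t\big)^{-N}\;.
\]
\item[(iii)] There is $c=c_\hbar>0$, comparable to $t^{2d}$, such that
\[
y=c^{-1}\int_G\langle y,\pi(g)z\rangle\,\pi(g)z\,dg\qquad(y\in\CH)\;.
\]
\end{enumerate}
\end{prop}
\Pf Let $\C^n$ be the complexified space of $\varrho$. For $y\in\CH\otimes\C^n$ put
\[
(Uy)(g)=\varrho(g)\sum_\mu\varrho(E^\mu)(\tilde D_\mu y)(g)\;,
\]
a finite sum. Since $\Theta$ is $P$-equivariant, $U$ preserves $\CH\otimes\C^n$. It intertwines $\pi\otimes1$ with $\pi\otimes\varrho$. The operator $\sum\varrho(E^\mu)\tilde D_\mu$ is unipotent triangular for a $P$-stable flag. By induction along the flag, it maps $\CH\otimes\C^n$ onto the space of Schwartz sections with $f(gp)=\chi(p)^{-1}\varrho(p)^{-1}f(g)$, and its inverse is a finite geometric series. Hence $U$ is invertible, and
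\begin{equation}\label{GAL}
\varrho_{ij}(g)\,\langle y,\pi(g)y'\rangle=\sum_k\big\langle(U_{ik})^*y\,,\,\pi(g)(U^{-1})_{kj}\,y'\big\rangle\;.
\end{equation}
On $\Sigma$, the operators in (\ref{GAL}) are polynomials in $\hbar$ and in $\hbar$ times vector fields, with tempered coefficients. So they are moderate. Matrix coefficients are bounded, and their derivatives are again matrix coefficients. Iterating (\ref{GAL}) therefore proves (i).

Such an operator maps a coherent family to a constant multiple of itself plus $t$ times a coherent family. By (\ref{DMU}) the constant is $\delta_{ik}$ for $U_{ik}$, hence also for its adjoint and for $(U^{-1})_{ik}$. So $t^{-1}(\varrho_{ij}(g)-\delta_{ij})\langle y,\pi(g)y'\rangle$ is a finite sum of coefficients of coherent families. The operators $\hbar\,d\pi(Y)$ also preserve coherent families, and (ii) follows.

By Lemma \ref{UNIQ}, the integral in (iii) is $cy$ for a scalar $c$, and $c\|z\|^2=\int|\langle z,\pi(g)z\rangle|^2dg$. This is $O(t^{2d})$ by (ii). The lower bound holds because $\|\pi(e^{tY})z-e^{i\xi(Y)/t}z\|\le C|Y|$ by (\ref{HEIS}).
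\EPf

For $y'\in\CH$, the map $y\mapsto M_{y'}(y):=\int_P\langle y,p\cdot y'\rangle\,p\,dp\in\hat\CU$ is $P$-equivariant. Lemmas \ref{JET} and \ref{UNIQ} give
\begin{equation}\label{MOM}
M_{y'}(y)=\Theta(y)\,M_{y'}(y_0)\;.
\end{equation}

\subsection{Symbols and operators}

For a tempered module $V$, let $\CH(V)=\CH\hot V=\CS(\Sigma,V)$, with the diagonal action, and let
\[
\CE(V):=\operatorname{Hom}_G\big(\CH,\CH(V)\big)\;.
\]
By Proposition \ref{COEF}, the map $B\mapsto Bz$ from $\CE(V)$ to $\CH(V)$ has the left inverse
\begin{equation}\label{RETR}
\varpi(\phi)\,y=c^{-1}\int_G\langle y,\pi(g)z\rangle\,(\pi\otimes\alpha)(g)\phi\,dg\;.
\end{equation}
We thus regard $\CE(V)$ as the range of a moderate idempotent in $\CH(V)$. Applying first $B\in\CE(V)$ and then $B'\in\CE(W)$ defines a product $B\cdot B'\in\CE(V\hot W)$, which is natural, moderate and associative. Put $B^\flat(y)=(By)(1)$. Then
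\[
B^\flat(p\cdot y)=\alpha(p)B^\flat(y)\;,\qquad(By)(g)=\alpha(g)B^\flat(\pi(g)^{-1}y)\;.
\]

A family of functions on $P$ is {\bf concentrated} if it has the form $\exp(\sum b_jE_j)\mapsto t^{-d}K_t(b/t)$, with $K_t$ rapidly decreasing uniformly in $t$. Convolution preserves this property. By Proposition \ref{COEF}(ii), the family $u(p):=t^{-d}\langle z,p\cdot z\rangle$ is concentrated.

\begin{lem}
For small $\hbar$ there is a concentrated, moderate family $k\in\CS(P)$ with $[u*k]=1$.
\end{lem}
\Pf We have $[u]=\sum m_\mu(t)t^{|\mu|}E^\mu$ with $m_\mu$ bounded and continuous. By (\ref{HEIS}), the rescaled function $K_t$ attached to $u$ tends to a positive multiple of the Fourier transform of $\theta^2$. So $m_0$ has a non-zero limit at $t=0$. The product $E^\mu E^\nu$ involves only those $E^\rho$ with $|\rho|\le|\mu|+|\nu|$ and $[\rho]=[\mu]+[\nu]$. Hence, for small $t$, the inverse $[u]^{-1}$ has the same form, with bounded continuous coefficients $m'_\mu$. Borel's lemma, with values in a Banach space and applied to the Fourier transform, gives a bounded continuous family in $\CS(\R^d)$ with moments $m'_\mu(t)$. Rescale it to obtain $k$.
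\EPf

For $y\in\CH$, let $m_y\in\CS(P)$ be the function $p\mapsto t^{-3d/2}\langle y,p\cdot z\rangle$ convolved on the right with $k$. Then $m_{y_0}=u*k$, and (\ref{MOM}) gives
\begin{equation}\label{MY}
[m_y]=\Theta(y)\;.
\end{equation}
Define $T:V\to\CE(V)$ and $\sigma:\CE(V)\to V$ by
\[
T(v)^\flat(y)=\alpha(m_y)v\;,\qquad\sigma(B)=B^\flat(y_0)\;.
\]
Explicitly, $(T(v)y)(g)=t^{-3d/2}\int_P\chi(p)\langle y,\pi(gp)z\rangle\,\alpha(gp)\alpha(k)v\,dp$. So $T$ is well defined and moderate, by Proposition \ref{COEF}(i). Taylor's formula gives
\begin{equation}\label{ST}
\sigma T(v)=\alpha(u*k)v=v+O(\hbar^\infty)\;.
\end{equation}

\begin{prop}\label{ASYM}
There are $F_n\in\CU(\g)\otimes\CU(\p)$, with $F_0=1$ and $F_1=i\sum_jQ_j\otimes E_j$, such that for all $v\in V$ and $w\in W$,
\[
T(v)\cdot T(w)\sim\sum_n\hbar^n\,T\big(F_n(v\otimes w)\big)\;.
\]
\end{prop}
\Pf Let $y$ be a coherent family and $D$ a tempered differential operator in $s\in\Sigma$. By Proposition \ref{COEF}(ii), for all $N$ and $M$,
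\[
\int_P|D\,m_{\pi(s)^{-1}y}(p)|\;|\log p|^N\,\|p\|^M\,dp\le C\,t^{N-a}\,\|s\|^{-M}\;,
\]
where $a$ depends only on $D$. Expand $\alpha(p)v$ at $p=1$ and use (\ref{MY}). We obtain, in $\CH(V)$,
\begin{equation}\label{EXP}
(T(v)y)(s)\sim\sum_\mu(\tilde D_\mu y)(s)\,\alpha(s)E^\mu v\;.
\end{equation}

Call a moderate family $B\in\CE(V)$ {\em differential} if $Bf^t\sim\sum_nt^n(L_nf)^t$ for all $f\in C_c^\infty(\mathcal B)$, where the $L_n$ are differential operators whose coefficients are $V$-valued polynomials. Products of differential families are differential. By (\ref{DMU}) and (\ref{EXP}), the family $T(v)$ is differential with $L_0=v$.

Let $B$ be differential. It intertwines $d\pi(Y)$ with $d\pi(Y)+d\alpha(Y)$. By (\ref{HEIS}), its first non-zero coefficient $L_n$ therefore commutes with all $x_j$ and $\partial_j$, so it is a constant $v_n\in V$. Subtracting $t^nT(v_n)$ and repeating, we get $B\sim\sum t^nT(v_n)$. By (\ref{ST}), $\sum t^nv_n$ is the expansion of $\sigma(B)$.

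For $B=T(v)\cdot T(w)$, formula (\ref{EXP}) shows that this expansion is obtained by applying
\[
\sum_{\mu,\nu}D_\mu\big[\,e^x\mapsto(\tilde D_\nu y_0)(e^x)\,e^xE^\nu\,\big]\otimes E^\mu
\]
to $v\otimes w$. Near $0$ we have $y_0(e^xe^{x'})=e^{-iS(x,x')/\hbar}$. So each term is a polynomial in $\hbar$ with coefficients in $\CU(\g)\otimes\CU(\p)$. By (\ref{DMU}) it is $O(t^{n(\mu)+n(\nu)})$. For $\nu\ne0$, the properties of $S$ give $(\tilde D_\nu y_0)(e^x)=O(|x|^2+\hbar|x|)$. So only $\nu=0$ contributes to $F_0$ and $F_1$, and Lemma \ref{JET} gives their values.
\EPf

\begin{rmk}{\rm
For $ax+b$ the series $\sum\hbar^nF_n$ is (\ref{JORD}). For the affine Lie algebra in any dimension, a twist on finite-dimensional modules was obtained from Whittaker vectors by Kalmykov \cite{Ka}.}
\end{rmk}

\section{Universal deformation formulae}

The map $T$ is not bijective, and we now correct it. We work with functors from tempered modules to Fr\'echet spaces. A {\bf natural operator} is a family of natural transformations, defined for small $\hbar$, which is moderate on each module. We admit the ranges of idempotent natural operators as further objects. Thus $\CE$ is an object, and so is the forgetful functor $I$. For an object $Y$, let $\mathsf sY$ be the object of rapidly decreasing sequences in $Y$. Then $Y\oplus\mathsf sY\simeq\mathsf sY\simeq\mathsf s(\mathsf sY)$.

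\subsection{Flat vectors}

Choose positive integers $n_j$ such that $n_j\lambda_j$ is independent of $j$. Then $R=\sum_j(-1)^{n_j}E_j^{2n_j}$ is a positive Rockland operator on the graded group $P$. We use Hulanicki's theorem (\cite{Hu}, \cite[\S4.5]{FR}): for $f\in C_c^\infty([0,\infty))$, the operator $f(R)$ on $L^2(P)$ is the convolution by a Schwartz function, which depends continuously on $f$. Through these kernels, $f\mapsto f(R)$ is a multiplicative calculus on every tempered module.

For $\eta\in C_c^\infty(\R)$ write $\eta(L)=\eta(\log_2R)$. Since $H$ rescales $R$, there is a constant $a>0$ such that $\tau_s=\alpha(\exp(-asH))$ satisfies
\[
\tau_s\,\eta(L)\,\tau_{-s}=\eta(L-s)\;.
\]
Fix $\varphi\in C_c^\infty([0,\infty))$ equal to $1$ near $0$, and let $\varphi_m$ be the kernel of $\varphi(2^{-m}R)$. These kernels are dilates of $\varphi_0$, and they form an approximate identity as $m\to+\infty$.

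\begin{lem}\label{LP}
For every $N$, as $m\to+\infty$:
\begin{enumerate}
\item[(i)] $\eta(L-m)v=O(2^{-mN})$, continuously in $v\in V$;
\item[(ii)] $\varphi_{-m}*w=O(2^{-mN})$ in $\CS(P)$, continuously in the rapidly decreasing measure $w$, provided that $[w]=0$.
\end{enumerate}
\end{lem}
\Pf (i) We have $\eta(L-m)=2^{-mN}\eta_N(L-m)R^N$, where $\eta_N(l)=2^{-Nl}\eta(l)$. For $m\ge0$ the kernels of $\eta_N(L-m)$ are bounded in every polynomially weighted $L^1$ space.

(ii) Dilate so that $\varphi_{-m}$ becomes $\varphi_0$. The measure $w$ is then contracted by a positive power of $2^{-m}$. Its moments vanish, so Taylor's formula for $\varphi_0$ gives $O(2^{-mN})$ in $\CS(P)$ for all $N$. Dilating back costs a fixed power of $2^m$ in each seminorm.
\EPf

\begin{dfn}
A vector $v\in V$ is {\bf flat} if $\sup_{m\in\mathbb N}2^{mN}|\alpha(\varphi_{-m})v|<\infty$ for all $N$ and all continuous seminorms. With these seminorms and those of $V$, the flat vectors form a Fr\'echet space $V^\circ$.
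\end{dfn}

For $\eta,\eta'\in C_c^\infty(\R)$ set
\[
|\eta\rangle\langle\eta'|:=\int_\R\eta(L)\,\tau_s\,\overline{\eta'}(L)\,ds\;.
\]
The integrand has compact support in $s$. The commutation relation shows that these operators multiply like rank one operators on $L^2(\R)$. Fix $h\in C_c^\infty(\R)$ of norm one, and define
\[
X(V):=\mathsf s\big(|h\rangle\langle h|\,V\big)\;.
\]
Then $X\simeq\mathsf sX\simeq X\oplus X$. If $P$ acts trivially on $V$, then $Rv=0$ for all $v$, hence $X(V)=0$. A natural operator is {\bf negligible} if it factors through $X$. The negligible operators form an ideal.

\begin{lem}\label{XLEM}
\begin{enumerate}
\item[(i)] The inclusion $V^\circ\to V$ is negligible.
\item[(ii)] There are $i_0:X\to I$, $j_0:I\to X$ and $\eta_0\in C_c^\infty(\R)$ with $j_0i_0=1$ and $j_0\,\eta_0(L)=j_0$.
\end{enumerate}
\end{lem}
\Pf For real $\eta$ put $\eta^{(b)}(l)=e^{2\pi ibl}\eta(l)$. By continuity of the calculus, $|\eta^{(b)}\rangle\langle h|$ grows at most polynomially in $b$. If $h'=1$ on the support of $h$, then
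\[
|h\rangle\langle\eta^{(b)}|\,v=h^{(-b)}(L)\int e^{2\pi ibs}\,h'(L)\,\tau_s\,\eta(L)v\,ds\;.
\]
This decreases rapidly in $b$, continuously in $v$, because $v$ is smooth.

For (ii), choose $\eta$ with $\sum_{n\in\Z}\eta(l+n)^2=1$. The $\eta^{(b)}$, $b\in\Z$, are orthonormal. Take
\[
j_0v=\big(|h\rangle\langle\eta^{(b)}|v\big)_b\;,\qquad i_0(v_b)=\sum_b|\eta^{(b)}\rangle\langle h|v_b\;,
\]
and $\eta_0=1$ on the support of $\eta$.

For (i), put $\psi(l)=\varphi(2^l)-\varphi(2^{l+1})$. A flat vector satisfies $v=\sum_{m\in\Z}\tau_m\psi(L)\tau_{-m}v$. Choose now $\eta=1$ on the support of $\psi$, and choose $\ell$ larger than the diameter of the support of $\eta$. Poisson's formula gives $\psi(L)=\ell^{-1}\sum_{b\in\ell^{-1}\Z}|\psi^{(b)}\rangle\langle\eta^{(b)}|$. Hence
\[
v=\ell^{-1}\sum_{m,b}\tau_m\,|\psi^{(b)}\rangle\langle h|\,v_{m,b}\;,\qquad v_{m,b}:=|h\rangle\langle\eta^{(b)}|\,\tau_{-m}v\;.
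\]
In $v_{m,b}$ we may replace $v$ by $\eta'(L-m)v$, where $\eta'=1$ on the support of $\eta$. This vector is $O(2^{-|m|N})$ for all $N$: use Lemma \ref{LP}(i) as $m\to+\infty$, and flatness as $m\to-\infty$. So $v_{m,b}$ decreases faster than all powers of $2^{|m|}(1+|b|)$. The space of such arrays in $|h\rangle\langle h|V$ is $X(V)$ after reordering, and the sum above is continuous on it.
\EPf

\subsection{The quantization map}

\begin{lem}\label{NEG}
The operators $1-\sigma T$ and $1-T\sigma$ are negligible.
\end{lem}
\Pf Since $[\delta_1-u*k]=0$, Lemma \ref{LP}(ii) shows that $1-\sigma T$ is moderate from $V$ to $V^\circ$. Apply Lemma \ref{XLEM}(i).

For $y\in\CH$ put $y^\circ=y-m_y\cdot y_0$. By (\ref{MY}), $\Theta(y^\circ)=0$. By (\ref{MOM}), the Schwartz function $(p,s)\mapsto\langle y^\circ,p\cdot\pi(s)^{-1}z\rangle$ on $P\times\Sigma$ has vanishing moments in $p$. This function determines $y^\circ$ through Proposition \ref{COEF}(iii), and the action of $P$ becomes left translation in $p$. Lemma \ref{LP}(ii) therefore gives, for each $N$ and each seminorm of $\CH$,
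\begin{equation}\label{YFLAT}
|\varphi_{-m}\cdot y^\circ|\le2^{-mN}\hbar^{-C}|y|'\;.
\end{equation}

Let $B\in\CE(V)$ and $B'=B-T\sigma B$. Then $B'^\flat(y)=B^\flat(y^\circ)$. Consider
\[
f(s):=\alpha(s)^{-1}(B'z)(s)=B^\flat\big((\pi(s)^{-1}z)^\circ\big)\qquad(s\in\Sigma)\;.
\]
Fix a seminorm of $V$ and a tempered differential operator $D$ on $\Sigma$. Up to moderate factors in $\hbar$ and $B$, the two expressions for $f$ bound $|\alpha(\varphi_{-m})Df(s)|$ respectively by
\[
2^{am}\|s\|^{-M}\quad\text{for all }M\;,\qquad\text{and}\qquad2^{-mN}\|s\|^{a_N}\quad\text{for all }N\;.
\]
The second bound uses (\ref{YFLAT}). In the first, $a$ is independent of $M$. Take the geometric mean, choosing first $N$ and then $M$. This shows that $B\mapsto f$ is moderate with values in $\CS(\Sigma,V^\circ)$; continuity in $\hbar$ follows by the same interpolation.

By Lemma \ref{XLEM}(i), the inclusion of $\CS(\Sigma,V^\circ)$ into $\CS(\Sigma,V)$ factors through $\CS(\Sigma,X(V))\simeq X(V)$. Finally $B'$ is recovered from $f$ by (\ref{RETR}).
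\EPf

\begin{lem}\label{SUMM}
There are natural operators $i:X\to I$, $i':X\to\CE$ and $j:I\to X$ such that $ji=1$, $j\sigma i'=1$ and $jv=O(\hbar^\infty)$ for each $v$.
\end{lem}
\Pf Let $2^m=\hbar^{-\epsilon}$ with $\epsilon>0$. Put $i=\tau_mi_0$, $j=j_0\tau_{-m}$, and let $\vartheta\in\CS(P)$ be the kernel of $\eta_0(L-m)$. Then $ji=1$ and $j\alpha(\vartheta)=j$. By Lemma \ref{LP}(i), $jv=O(\hbar^\infty)$.

Let $w=(\delta_1-u*k)*\vartheta$. The family $u*k$ is concentrated and has integral $1$. The first invariant derivatives of $\vartheta$ have $L^1$ norm $O(\hbar^{-C\epsilon})$, with $C$ independent of $\epsilon$. So $\|w\|_1=O(t\hbar^{-C\epsilon})$. Fix $\epsilon<1/2C$; then $\|w\|_1\le1/2$ for small $\hbar$.

A word length $|p|$ on $P$ is subadditive, and $\|p\|$ is bounded by a polynomial in it. Subadditivity gives
\[
\int|p|^N|w^{*n}|\le n^{N+1}\,\|w\|_1^{n-1}\int|p|^N|w|\;.
\]
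So $w'=\sum_{n\ge0}w^{*n}$ defines a natural operator $\alpha(w')$. Put $i'=T\,\alpha(\vartheta*w')\,i$. Then
\[
j\sigma i'=j\,\alpha(\vartheta-w)\,\alpha(w')\,i=j\,\big(1-\alpha(w)\big)\,\alpha(w')\,i=1\;.
\]
\EPf

The last step adapts the decomposition method of Pe\l czy\'nski \cite{Pe}.

\begin{prop}\label{PHI}
There is an invertible natural operator $\Phi:I\to\CE$ such that $\Phi-T$ is negligible and $\Phi(v)=T(v)+O(\hbar^\infty)$ for each $v$.
\end{prop}
\Pf By Lemma \ref{NEG}, $1-\sigma T=\beta\gamma$ with $\gamma:I\to X$ and $\beta:X\to I$. So $\binom T\gamma:I\to\CE\oplus X$ has the left inverse $(\sigma\ \beta)$. Hence $\CE\oplus X\simeq I\oplus Y$, where $Y$ is the range of
\[
\begin{pmatrix}1-T\sigma&-T\beta\\-\gamma\sigma&1-\gamma\beta\end{pmatrix}\;.
\]
All four entries are negligible. So the identity of $Y$ factors through $X$, and $X\simeq Y\oplus Y'$ for some $Y'$. Therefore
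\[
X\simeq\mathsf sY\oplus\mathsf sY'\simeq Y\oplus\mathsf sY\oplus\mathsf sY'\simeq Y\oplus X\;.
\]
We obtain an isomorphism
\[
I\oplus X\simeq I\oplus Y\oplus X\simeq\CE\oplus X\oplus X\simeq\CE\oplus X
\]
which sends $(v,0)$ to $(Tv,\gamma'v)$ for some natural operator $\gamma'$. Compose it with $(B,x)\mapsto(B,x-\gamma'\sigma B)$ and call the result $\Psi$. By (\ref{ST}),
\[
\Psi(v,0)=\big(Tv,\gamma'(1-\sigma T)v\big)=(Tv,0)+O(\hbar^\infty)\;.
\]

Fix an isomorphism $(\kappa_1,\kappa_2):X\to X\oplus X$. Since $ji=1$, the operator
\[
J:I\to I\oplus X\;,\qquad Jv=(v-ijv+i\kappa_1jv\,,\,\kappa_2jv)
\]
is invertible. The same formula with $(i',j\sigma)$ in place of $(i,j)$ defines an isomorphism $J':\CE\to\CE\oplus X$. By Lemma \ref{SUMM} and (\ref{ST}), we have $Jv=(v,0)$ and $J'Tv=(Tv,0)$ up to $O(\hbar^\infty)$. All the correction terms are negligible. So $\Phi=J'^{-1}\Psi J$ has the required properties.
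\EPf

\subsection{Deformed products}

\begin{thm}\label{MAIN}
Let $G$ be an open subgroup of a real linear algebraic group, and let $\xi$ be a free Frobenius functional with Poisson tensor $r$. Then $G$ has a UDF directed by $r$.

In particular, there is $\hbar_0>0$ such that every tempered algebra $A$ carries continuous associative products $\star_\hbar$, $0<\hbar\le\hbar_0$. They are natural in $A$, keep the unit if there is one, and satisfy
\[
a\star_\hbar b\sim ab+i\hbar\sum_j(Q_ja)(E_jb)+\sum_{n\ge2}\hbar^n\mu_AF_n(a\otimes b)\;.
\]
\end{thm}
\Pf Set
\[
F_\hbar(v\otimes w):=\Phi^{-1}\big(\Phi(v)\cdot\Phi(w)\big)\;.
\]
This is natural and continuous. The twist identity is the associativity of the product on $\CE$. On the trivial module $\Phi=T$, because $X(\C)=0$, and $T(1)$ is the identity of $\CH$ by (\ref{MY}). So $F_{\C,V}=F_{V,\C}=1$. The expansion on elementary tensors follows from Propositions \ref{ASYM} and \ref{PHI}, since $\Phi^{-1}$ is moderate. It extends to $V\hot W$ by the Banach--Steinhaus theorem.
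\EPf

The deformed $C^*$-algebras are corners of crossed products, as in the quantum surfaces of Natsume and Nest \cite{NN}.

\begin{thm}\label{CSTAR}
Let $G$ be as above, acting strongly continuously on a $C^*$-algebra $A$. Then $(A^\infty,\star_\hbar)$ has an involution and a $C^*$-norm $\|\cdot\|_\hbar$. Its completion is $A_\hbar=e_\hbar(A\rtimes_{\rm red}G)e_\hbar$, for a projection $e_\hbar\in\CS(G)$ independent of $A$. With $A_0=A$, the constant sections define a continuous field of $C^*$-algebras over $[0,\hbar_0]$, and
\[
\Big\|a\star_\hbar b-ab-i\hbar\sum_j(Q_ja)(E_jb)\Big\|_\hbar=O(\hbar^2)\;.
\]
\end{thm}
\Pf Let $\Delta$ be the modular function. For $B\in\CE(A^\infty)$ put
\[
\hat B(g)=c^{-1}\Delta(g)^{-1/2}\langle Bz,\pi(g)z\rangle\;,\qquad e_\hbar(g)=c^{-1}\Delta(g)^{-1/2}\langle z,\pi(g)z\rangle\;.
\]
Equivariance gives $\alpha(h)\langle B'z,\pi(h^{-1}g)z\rangle=\langle B'\pi(h)z,\pi(g)z\rangle$. So, by Proposition \ref{COEF}(iii), the map $B\mapsto\hat B$ is an injective homomorphism into the convolution algebra $\CS(G,A^\infty)\subset A\rtimes_{\rm red}G$, and $e_\hbar$ is a self-adjoint idempotent. For $f\in\CS(G,A^\infty)$ and $B=\varpi\big(\int\Delta(g)^{1/2}\pi(g)z\otimes f(g)\,dg\big)$, one has $\hat B=e_\hbar*f*e_\hbar$. Hence the range is the involutive algebra $e_\hbar*\CS(G,A^\infty)*e_\hbar$. Transport its involution and norm to $A^\infty$ by $\Phi$.

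For $\hbar>0$, the element $\widehat{\Phi(a)}$ depends continuously on $\hbar$ in $L^1(G,A)$. By Proposition \ref{PHI}, (\ref{EXP}) and Proposition \ref{COEF}, we have in $L^1(G,A)$
\[
\widehat{\Phi(a)}=a\,e_\hbar+O(t)\;,\qquad e_\hbar\,a=a\,e_\hbar+O(t)\;.
\]
So a $*$-polynomial in elements $\widehat{\Phi(a_k)}$ equals $b\,e_\hbar+O(t)$, where $b$ is the same polynomial computed in $A$.

Clearly $\|be_\hbar\|\le\|b\|$. Conversely, represent $A$ faithfully on a Hilbert space $\mathcal K$, and the crossed product on $L^2(G)\otimes\mathcal K$. The projection $e_\hbar$ fixes the vectors $e_\hbar\otimes\zeta$, and the probability densities $|e_\hbar|^2/\|e_\hbar\|_2^2$ concentrate at $1$. Hence $\|be_\hbar\|\to\|b\|$, which is continuity at $0$.

Finally, by the Banach--Steinhaus theorem, the norms $\|\cdot\|_\hbar$ are bounded by a single continuous seminorm of $A^\infty$. The last estimate thus follows from Theorem \ref{MAIN}.
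\EPf

\begin{rmk}{\rm
For a $G$-manifold $M$, we obtain a strict deformation quantization of the bracket defined by $r$. It is flabby in the sense of \cite{Ri2}, that is, its domain contains $C_c^\infty(M)$. For $M=G$, the algebra $A_\hbar$ is a corner of the compact operators on $L^2(G)$, so $K_1(A_\hbar)=0$. But $K_1(C_0(G))=\Z$ for $G=\C^\times\ltimes\C$. So Question 18 of \cite{Ri2}, whether flabby quantizations preserve $K$-theory, has a negative answer.}
\end{rmk}

\subsection{An obstruction}\label{OBS}

Let $G=N\rtimes\mathbb L$, where $N$ is a vector space and $\mathbb L$ is connected, with Lie algebra $\mathfrak l$ and $\dim\mathbb L=\dim N$. Assume that a central element $H\in\mathfrak l$ acts on $N$ as the identity. Any $\xi\in N^*$ with open $\mathbb L$-orbit, extended by zero on $\mathfrak l$, is a Frobenius functional. Its principal element is $H$, we have $P=N$, and its stabilizer is its stabilizer in $\mathbb L$.

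The tensor $r$ vanishes on modules on which $N$ acts trivially. We call a UDF {\bf normalized} if $F_\hbar=1$ on each pair of such modules.

\begin{thm}\label{NOGO}
The group $G$ has a normalized UDF directed by $r$ if and only if $\xi$ is free.
\end{thm}
\Pf Suppose $\xi$ is free and $N$ acts trivially on $V$. Then $\Phi=T$ on $V$, and $(T(v)y)(g)=y(g)\alpha(g)v$. So the UDF of Theorem \ref{MAIN} is normalized.

Conversely, let $F_\hbar$ be a normalized UDF. Let $G$ act on $\CS(G)$ by right translations, and write $f(nl)=\int_{N^*}e^{i\zeta(n)}\hat f(\zeta,l)\,d\zeta$. By naturality, $F_\hbar$ commutes with left translations on $\CS(G\times G)$, hence with multiplication by polynomials in the two frequencies $\zeta,\zeta'$. So it acts fibrewise, by operators on $\CS(\mathbb L\times\mathbb L)$ which are smooth in $(\zeta,\zeta')$. Restricting to the diagonal gives a graded product on $\bigoplus_{\zeta\in N^*}\CS(\mathbb L)u_\zeta$. It is associative, as one sees by concentrating the frequencies in the associativity of $\star_\hbar$. Its part of degree $0$ is $\CS(\mathbb L)$ with the pointwise product. The group $\mathbb L$ acts by automorphisms, sending degree $\zeta$ to degree $l\zeta$.

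Write $l\to_\zeta l'$ if there are $b,b'$ of degrees $\zeta,-\zeta$ such that $(bfb')(l)=f(l')$ for all $f\in\CS(\mathbb L)$. Then
\begin{equation}\label{PART}
l\to_\zeta l'\to_{\zeta'}l''\ \Rightarrow\ l\to_{\zeta+\zeta'}l''\;,\qquad\quad l\to_0l'\ \Rightarrow\ l=l'\;.
\end{equation}
If $c,c'$ also have degrees $\zeta,-\zeta$, commutativity in degree $0$ gives
\[
(bfb')(cf'c')=(bf'b')(cfc')=(bff'b')(cc')\;.
\]
The first equality shows that $l'$ is determined by $l$ and $\zeta$. The second shows that, if $(bb')(l)\ne0$, the functional $f\mapsto(bfb')(l)/(bb')(l)$ is multiplicative. Take $b=f_0u_\zeta$ and $b'=f_0u_{-\zeta}$, with $f_0=1$ near $l$. For small $\zeta$ this functional is non-zero, so it is the evaluation at a point $\phi_\zeta(l)$, which is smooth in $(\zeta,l)$. By (\ref{PART}), $\phi$ is a local action of $N^*$ on $\mathbb L$. It is $\mathbb L$-equivariant.

Differentiate the identity $([b,f]\,b')(l)=\big(f(\phi_\zeta(l))-f(l)\big)(bb')(l)$ at $\zeta=0$, and use $F_1-F_1^{21}=ir$. The generator of the local action at $l=1$ is
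\[
\zeta\mapsto\hbar\sum_j\zeta(E_j)Q_j+o(\hbar)\;.
\]
For small $\hbar$ this map has an inverse $\beta:\mathfrak l\to N^*$, and $\hbar\beta(Y)\to-Y\xi$. The generating vector fields commute, so the dual equivariant $N^*$-valued one-form is closed. That is, $\beta$ is a cocycle. Since $H$ is central and acts as $-1$ on $N^*$, it follows that $\beta(Y)=Y\xi'$ with $\xi'=-\beta(H)$. Moreover $\hbar\xi'\to-\xi$. The orbit of $\xi$ is open, so for small $\hbar$ the stabilizers of $\xi'$ and $\xi$ are conjugate.

The one-form is $d(l\xi')$. Hence $l\to_{l'\xi'-l\xi'}l'$ whenever $l'$ is close to $l$. By (\ref{PART}) and connectedness, this holds for all $l,l'$. If $l'$ fixes $\xi'$, then $1\to_0l'$, and so $l'=1$.
\EPf

\begin{ex}{\rm
Let $\lambda\in\C^\times$ act on $\C$ as multiplication by $\lambda^k$, with $k\ge1$. The resulting groups all have the same Lie algebra, but only the one with $k=1$ has a normalized UDF directed by $r$.

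Let $GL_2^+(\R)$ act on binary cubics. There are two open orbits. Cubics with one real root have trivial stabilizer, and those with three have stabilizer $\Z/3$. Thus one group carries two symplectic forms, both formally quantizable, of which exactly one has a normalized UDF.}
\end{ex}

\noindent Outside the setting of Theorem \ref{NOGO}, we have not proved that freeness is necessary.

\end{document}
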